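\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ev}{\textnormal{ev}}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\defeq}{\stackrel{\rm{def}}{=}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}

\title{Breathing patterns from the free Schr\"odinger flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holmer and Zworski described how the amplitude of a solution oscillates
as it relaxes to a ground state of the cubic Schr\"odinger equation with
a weak $\delta_0$ impurity. We give a short proof of their theorem, with
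a smaller error and on a longer time interval. An explicit second order
operator sends free Schr\"odinger waves to solutions of the linearized
equation, and we show that it is compatible with the impurity. No
spectral or scattering theory for the non-normal linearized operator is
then needed, and the breathing pattern can be read off from the free
Schr\"odinger kernel.
\end{abstract}

\maketitle

\section{Introduction}

We consider even solutions of
\begin{equation}
\label{eq:nls}
i\partial_t u+\tfrac12\partial_x^2u+q\delta_0(x)u+|u|^2u=0\,,
\qquad 0<|q|\ll1\,,
\end{equation}
which start near the family of ground states
\begin{equation}
\label{eq:gs}
v_\lambda(x)=\lambda\sech\big(\lambda|x|+\tanh^{-1}(q/\lambda)\big)\,,
\qquad \|v_\lambda\|_{L^2}^2=2(\lambda-q)\,.
\end{equation}
Our purpose is to give an elementary proof of the main theorem of
Holmer-Zworski \cite{HZ}, in the following stronger form.

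\begin{theorem}
\label{T:main}
Let $u$ solve \eqref{eq:nls} with $u(\cdot,0)=v_1+w_0$, where
$w_0\in H^1(\RR)$ is real, even, and
\begin{equation}
\label{eq:hyp}
\|x^j\partial_x^\ell w_0\|_{L^\infty((0,\infty))}\le C_{j\ell}|q|\,,
\qquad j,\ell\ge0\,.
\end{equation}
Put $\lambda=1+\int_\RR w_0v_1\,dx$, and let $w$ be the explicit function
\eqref{eq:w}. There are $q_0,c,C>0$, depending only on the $C_{j\ell}$,
such that for $0<|q|\le q_0$ and $0\le t\le c/|q|$,
\begin{equation}
\label{eq:H1}
\big\|u(x,t)-e^{it\lambda^2/2}\big(v_\lambda(x)+w(\lambda x,\lambda^2t)\big)
\big\|_{H^1_x}\le C|q|^{3/2}+Ctq^2\,.
\end{equation}
For $1\le t\le c/|q|$,
\begin{equation}
\label{eq:br}
u(0,t)=e^{it\lambda^2/2}\left(\lambda-\sqrt{\frac2{\pi t}}\,
e^{i(\lambda^2t/2+\pi/4)}\int_0^\infty w_0\,dx\right)+r(t)\,,
\end{equation}
where $|r(t)|\le C(|q|t^{-3/2}+|q|^{3/2}+tq^2)$. In particular
$r(t)=\cO(|q|t^{-3/2})$ for $1\le t\le|q|^{-1/3}$.
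\end{theorem}

In \cite[Theorem 1]{HZ} the bound in \eqref{eq:H1} is
$C|q|^{3/2}+Ct^2q^2$ for $t\ll|q|^{-1/2}$, and
$r(t)=\cO(|q|t^{-3/2})$ is asserted for $1\ll t\le C|q|^{-2/7}$. Both
follow from the bounds above. The function $w$ is written differently
there, but it is exactly the same function, as we check in
Appendix~\ref{app}.

One constant has to be corrected. In the arXiv version of \cite{HZ},
whose numbering we use, the integral in \eqref{eq:br} is printed over
$\RR$, which is too large by a factor of $2$. The normalization in
\eqref{eq:br} agrees with the case $q=0$ in
\cite[Proposition 4.1]{HZ}, and it is the one with which Deift-Park
\cite{DP} quote the theorem and rederive its leading term.

\subsection{Motivation}

We know of two routes to \eqref{eq:br}. Holmer-Zworski approximate the
nonlinear flow by the linearized one, and analyse the latter using the
spectral theory of Buslaev-Perelman \cite{BP} and Krieger-Schlag
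\cite{KS}. This involves a Grushin problem for the eigenvalues near $0$,
a study of the thresholds, a $4\times4$ system for the scattering
coefficients, and oscillatory integrals whose amplitudes become singular
as $q\to0$.

Deift-Park \cite{DP} use a B\"acklund extension and nonlinear steepest
descent for a Riemann-Hilbert problem; see also the recent account by
Deift-Gesztesy \cite{DG}. Their pointwise asymptotics allow rougher data
and much longer times than ours. In particular they already showed that
\eqref{eq:br} is correct to leading order for $t\ll|q|^{-2/3}$. For $q=0$,
Li-L\"uhrmann \cite{LL} obtained asymptotics for all times by means of the
distorted Fourier transform. Our point is that Theorem~\ref{T:main}
requires none of these tools.

\subsection{The origin of the breathing}

For $x\ge0$ let $T=\tanh(x+\tanh^{-1}q)$, $v=v_1$, and
\begin{equation}
\label{eq:K}
K\phi\defeq\phi''-2T\phi'+T^2\phi-v^2\bar\phi\,.
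\end{equation}
This real-linear operator sends solutions of
$i\phi_t=\frac12(\phi-\phi_{xx})$ to solutions of the linearized
equation in $x>0$. That fact is not new. On plane waves $K$ produces the
solutions of Kaup \cite{Ka}, on which \cite{HZ} is based. At the level of
operators it is a form of the conjugate identity of
Chang-Gustafson-Nakanishi-Tsai \cite[\S3.4]{CGNT}; see Martel
\cite[\S2.3]{Ma}, who notes that the conjugated operators are free in the
cubic case.

The observation which shortens the proof, and which we have not seen
elsewhere, is that $K$ also respects the impurity:
\[
(\partial_x-q)\phi|_{x=0}\equiv0\quad\Longrightarrow\quad
(\partial_x+q)K\phi|_{x=0}\equiv0\,.
\]
The condition on the left is arranged by the classical method of images
(recalled in \cite[\S1]{DP}). At the origin
$K\phi\approx\phi_{xx}-\bar\phi$, and $\phi_{xx}$ decays faster than
$\phi$. The breathing term is thus the \emph{complex conjugate} of a free
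wave, which accounts for its phase $t/2+\pi/4$.

\subsection{Method of proof and organization of the paper}

In \S\ref{pr} we recall the linearized operator and its coercivity. In
\S\ref{npt} we add a rank one term which makes the linearized flow
bounded, and the nonlinear approximation follows from Duhamel's formula.
The added term is harmless by conservation of mass, an idea taken from
Weinstein's proof of orbital stability \cite{We2}. The algebra of $K$ is
checked in \S\ref{fc}. In \S\ref{delta} we treat the impurity, invert $K$
on the initial data by integrating twice, and prove Theorem~\ref{T:main}.

Apart from standard functional analysis, we quote only the well-posedness
of \eqref{eq:nls} and the eigenvalues of the $\sech^2$ potential. The
appendix is not used in the proof.

\section{Preliminaries}
\label{pr}

\subsection{Conventions}

We put $\la f,g\ra=\Re\int_\RR f\bar g$. Functions on $[0,\infty)$ are
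identified with their even extensions, so that $H^1((0,\infty))$ becomes
the algebra $H^1_\ev$ of even functions in $H^1(\RR)$. Constants are
uniform for small $q$.

The operator $-\frac12\partial_x^2-q\delta_0$ is self-adjoint, with form
domain $H^1$. The even functions in its domain are the
$f\in H^2((0,\infty))$ with
\begin{equation}
\label{eq:bc}
f'(0+)+qf(0)=0\,.
\end{equation}
For data in $H^1$, \eqref{eq:nls} has a unique solution in $C(\RR;H^1)$,
and its $L^2$ norm is constant \cite[Chapter 3]{Ca}. By uniqueness, even
data give even solutions.

\subsection{Linearization}

Write $v=v_1$ and $\dot v=\partial_\lambda v_\lambda|_{\lambda=1}$. As a
Schwartz function on $[0,\infty)$, $v_\lambda$ depends smoothly on
$(\lambda,q)$ near $(1,0)$. The linearized operator
\[
\cL f\defeq\tfrac12(1-\partial_x^2)f-q\delta_0f-v^2(2f+\bar f)
\]
is symmetric for $\la\cdot,\cdot\ra$. The equation
$\frac12(\lambda^2-\partial_x^2)v_\lambda-q\delta_0v_\lambda=v_\lambda^3$,
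its derivative in $\lambda$, and \eqref{eq:gs} give
\begin{equation}
\label{eq:ker}
\cL(iv)=0\,,\qquad\cL\dot v=-v\,,\qquad\la\dot v,v\ra=1\,.
\end{equation}
Thus
\[
\Pi f\defeq f-\la f,v\ra\dot v-\la f,i\dot v\ra iv
\]
is a projection onto $\{f:\la f,v\ra=\la f,i\dot v\ra=0\}$.

\subsection{Coercivity}

For $q=0$ the next lemma is due to Weinstein \cite{We1}. We include the
usual argument; compare \cite[\S3]{HZ}.

\begin{lemma}
\label{l:coer}
There is $c_0>0$ such that $\la\cL f,f\ra\ge c_0\|f\|_{H^1}^2$ whenever
$|q|$ is small and $f=\Pi f\in H^1_\ev$.
\end{lemma}

\begin{proof}
First let $q=0$. For $n=1,2$ the negative spectrum of
$-\partial_x^2-n(n+1)\sech^2x$ consists of the simple eigenvalues $-j^2$,
$1\le j\le n$ \cite[\S23]{LaLi}. The eigenfunctions are $v$ for $n=1$,
and $v'$ (which is odd) and $v^2$ for $n=2$. Since $\int v^2=2$ and
$\int v^4=\frac43$, the spectral theorem gives, for $f=a+ib$ and with
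$L^2$ norms,
\[
2\la\cL f,f\ra\ge\|a\|^2-3\la a,v^2\ra^2+\|b\|^2-\tfrac12\la b,v\ra^2\,.
\]
As $a\perp v$, $b\perp\dot v$, $\la v^2,v\ra=\frac\pi2$ and
$\la v,\dot v\ra=1$, we have
\[
\la a,v^2\ra^2\le\big(\tfrac43-\tfrac{\pi^2}8\big)\|a\|^2
\le\tfrac16\|a\|^2\,,\qquad
\la b,v\ra^2\le\big(2-\|\dot v\|^{-2}\big)\|b\|^2\,.
\]
So $\la\cL f,f\ra$ controls $\|f\|^2$. It then controls $\|f\|_{H^1}^2$,
because $2\la\cL f,f\ra\ge\|f\|_{H^1}^2-6\|f\|^2$.

Hence, at $q=0$, $\la\cL\Pi f,\Pi f\ra\ge2c_0\|\Pi f\|_{H^1}^2$ for all
$f\in H^1_\ev$. For $q\ne0$ each side changes by
$\cO(q)\|f\|_{H^1}^2$, and the lemma follows.
\end{proof}

\section{Nonlinear perturbation theory}
\label{npt}

Define
\[
\cM f\defeq\cL f+\la f,v\ra v\,.
\]
This differs from $-\frac12\partial_x^2-q\delta_0$ by a real-linear
operator bounded on $L^2$ and on $H^1$. The equation $if_t=\cM f$
therefore defines a strongly continuous group $S(t)$ on both spaces, and
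$S(t)$ preserves parity.

\begin{theorem}
\label{T:npt}
Let $u$ solve \eqref{eq:nls} with data $v+w_0$, where $w_0\in H^1_\ev$
and $\|w_0\|_{H^1}\le\epsilon$. Put
\begin{equation}
\label{eq:g}
\lambda=1+\la w_0,v\ra\,,\qquad g=w_0-(\lambda-1)\dot v\,,
\end{equation}
so that $\la g,v\ra=0$. There are absolute constants $c,C>0$ such that
for $|q|,\epsilon\le c$ and $0\le t\le c/\epsilon$,
\[
\big\|u(t)-e^{it\lambda^2/2}\big(v_\lambda+S(t)g\big)\big\|_{H^1}
\le C(1+t)\epsilon^2\,.
\]
\end{theorem}

\begin{lemma}
\label{l:S}
$\|S(t)f\|_{H^1}\le C\|f\|_{H^1}$ for all $f\in H^1_\ev$ and $t\in\RR$.
\end{lemma}

\begin{proof}
The operator $\cM$ is symmetric, and $\cM(iv)=\cM\dot v=0$ by
\eqref{eq:ker}. Hence each term of
\[
\la\cM f,f\ra+\la f,v\ra^2+\la f,i\dot v\ra^2
\]
is conserved by $S(t)$: differentiate in $t$ for data in the domain of
$\cM$, and use density. The first term equals
$\la\cM\Pi f,\Pi f\ra=\la\cL\Pi f,\Pi f\ra$. By Lemma~\ref{l:coer} the
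sum is comparable to $\|f\|_{H^1}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:npt}]
Write $u=e^{it\lambda^2/2}(v_\lambda+z)$. Then
$z(0)=g+\cO_{H^1}(\epsilon^2)$ by Taylor's formula, and $iz_t=\cM z+F$,
where
\[
F=\tfrac12(\lambda^2-1)z-(v_\lambda^2-v^2)(2z+\bar z)
-v_\lambda(2|z|^2+z^2)-|z|^2z-\la z,v\ra v\,.
\]
Suppose that $\|z(t)-S(t)g\|_{H^1}\le\epsilon$ on $[0,t_1]$, so that
$\|z\|_{H^1}\le C\epsilon$ there. All terms of $F$ but the last are then
$\cO_{H^1}(\epsilon^2)$. For the last one, conservation of mass says that
$2\la z,v_\lambda\ra+\|z\|_{L^2}^2$ is constant, and its initial value is
$\cO(\epsilon^2)$ since $\la g,v\ra=0$. Thus
$\la z,v\ra=\cO(\epsilon^2)$ as well. Duhamel's formula and
Lemma~\ref{l:S} give
\[
\|z(t)-S(t)g\|_{H^1}\le C_1(1+t)\epsilon^2\,,\qquad0\le t\le t_1\,.
\]
If $c\le1/(4C_1)$ and $t\le c/\epsilon$, the right side is at most
$\epsilon/2$. By continuity we may take $t_1=c/\epsilon$.
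\end{proof}

\section{The free flow}
\label{fc}

\subsection{The free propagator}

Let $P=\partial_x^2-1$ and $U(t)=e^{itP/2}$. This group is unitary on
every $H^s(\RR)$ and preserves parity. For $t>0$,
\begin{equation}
\label{eq:free}
\begin{split}
(U(t)f)(0)&=\frac{e^{-i(t/2+\pi/4)}}{\sqrt{2\pi t}}
\int_\RR e^{iy^2/(2t)}f(y)\,dy\\
&=\frac{e^{-i(t/2+\pi/4)}}{\sqrt{2\pi t}}\int_\RR f\,dy
+\cO\big(t^{-3/2}\|y^2f\|_{L^1}\big)\,.
\end{split}
\end{equation}

\subsection{The intertwining operator}

On $x\ge0$ we have
\[
T'=v^2=1-T^2\,,\qquad v'=-Tv\,,\qquad T(0)=q\,.
\]
The operator \eqref{eq:K} is $K\phi=K_+\Re\phi+iK_-\Im\phi$, where
\[
K_-=\partial_x^2-2T\partial_x+1\,,\qquad K_+=K_--2v^2\,.
\]
We will use three other expressions for $K_+$:
\begin{equation}
\label{eq:Kplus}
K_+f=(\partial_x-T)^2f=v^{-1}(vf)''=(f'-2Tf)'+f\,.
\end{equation}
If $\phi$ is defined on $\RR$, then $K\phi$ is computed on $x>0$ and
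extended evenly. So $K:H^3(\RR)\to H^1_\ev$ is bounded, uniformly in $q$.

\begin{lemma}
\label{l:int}
If $\phi$ is a smooth solution of $i\phi_t=-\frac12P\phi$ in $x>0$, then
$z=K\phi$ solves $iz_t=\cL z$ in $x>0$.
\end{lemma}

\begin{proof}
Leibniz's rule gives the operator identities
\begin{align*}
PK_--K_-P&=-4v^2(\partial_x^2-T\partial_x)=-2v^2(K_-+P)\,,\\
P\circ v^2&=v^2(\partial_x^2-4T\partial_x+3-6v^2)=v^2(3K_+-K_--P)\,.
\end{align*}
The first line, and the first line minus twice the second, read
\begin{equation}
\label{eq:int}
(P+2v^2)K_-=K_+P\,,\qquad(P+6v^2)K_+=K_-P\,.
\end{equation}
Therefore, with $\phi=\alpha+i\beta$,
\[
-2iz_t=K_-P\alpha+iK_+P\beta
=(P+6v^2)K_+\alpha+i(P+2v^2)K_-\beta=-2\cL z\,.\qedhere
\]
\end{proof}

\section{The delta potential}
\label{delta}

\subsection{The linearized propagator}

Expanding both sides shows that
\begin{equation}
\label{eq:first}
(\partial_x+T)K_-=(\partial_x-T)P\,,\qquad
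(\partial_x+T)\circ v^2=v^2(\partial_x-T)\,.
\end{equation}
Let $\phi$ be as in Lemma~\ref{l:int} and smooth up to $x=0$, and put
$\psi=\phi_x-q\phi$. We have $K\phi=K_-\phi-2v^2\Re\phi$,
$P\phi=-2i\phi_t$ and $T(0)=q$. Hence \eqref{eq:first} gives
\begin{equation}
\label{eq:key}
(\partial_x+q)K\phi=-2i\psi_t-2(1-q^2)\Re\psi\qquad\text{at }x=0+\,.
\end{equation}

To make $\psi$ vanish at $x=0$ we use $R=\partial_x(\partial_x-q)^{-1}$,
that is, the Fourier multiplier $k/(k+iq)$. It commutes with $U(t)$ and
has norm $1$ on every $H^s(\RR)$.

\begin{proposition}
\label{p:prop}
If $h\in H^3(\RR)$ is even, then $S(t)KRh=KRU(t)h$.
\end{proposition}

\begin{proof}
By density we may assume that $h$ is a Schwartz function. Let
$\phi=RU(t)h$ and $z=K\phi$. The function $\psi=\partial_xU(t)h$ is odd,
so $\psi(0,t)=0$ for all $t$. By \eqref{eq:key}, $z$ satisfies
\eqref{eq:bc}, and so by Lemma~\ref{l:int} it is a strong solution of
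$iz_t=\cL z$. By \eqref{eq:Kplus},
\[
\la z,v\ra=2\int_0^\infty(v\Re\phi)''\,dx=-2v(0)\Re\psi(0,t)=0\,.
\]
Thus $\cL z=\cM z$, and $z(t)=S(t)z(0)$.
\end{proof}

\subsection{The initial data}

From now on $w_0$ is as in Theorem~\ref{T:main}, and $g$ is the real
function \eqref{eq:g}. For $x\ge0$ put
\[
p(x)=\frac1{v(x)}\int_x^\infty(y-x)v(y)g(y)\,dy\,,\qquad
h(x)=p(x)+q\int_x^\infty p(y)\,dy\,.
\]
Extend $h$ evenly and define $w(\cdot,t)\defeq KRU(t)h$. Explicitly, with
$\hat h(k)=\int e^{-ikx}h\,dx$ and $\omega=(1+k^2)/2$, we have for
$x\ge0$
\begin{equation}
\label{eq:w}
w(\pm x,t)=\frac1{2\pi}\int_\RR
\Big((T(x)-ik)^2e^{-i\omega t}-v(x)^2e^{i\omega t}\Big)
e^{ikx}\,\frac{k\,\hat h(k)}{k+iq}\,dk\,.
\end{equation}

\begin{lemma}
\label{l:h}
The functions $p$ and $h$ satisfy bounds of the form \eqref{eq:hyp}, and
$K_+p=g$, $p'(0)=qp(0)$. The derivatives of $h$ of order at most $3$,
taken on $\RR$, are $\cO(q)$ in $L^1\cap L^2$. Moreover,
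\begin{equation}
\label{eq:h}
\|Kh-g\|_{H^1}\le Cq^2\,,\qquad
\int_0^\infty h\,dx=\int_0^\infty w_0\,dx+\cO(q^2)\,.
\end{equation}
\end{lemma}

\begin{proof}
Since $\lambda-1=\cO(q)$, $g$ satisfies \eqref{eq:hyp}. Write
\[
p(x)=\int_0^\infty\frac{s\,g(x+s)}{\cosh s+T(x)\sinh s}\,ds\,.
\]
As $T\ge-\frac12$, the denominator is at least $e^s/4$, and its
$x$-derivatives are $\cO(e^s)$. Hence $p$ satisfies \eqref{eq:hyp}, and so
do $h$ and $(h-p)/q$.

Next, $(vp)''=vg$, which is $K_+p=g$ and gives the first part of
\eqref{eq:h}. Also $(vp)'(0)=-\frac12\la g,v\ra=0$, which is
$p'(0)=qp(0)$. Thus $h'(0+)=0$, so $h\in C^2(\RR)$ and $h'''$ has at most
a jump at $0$. The $L^1\cap L^2$ bounds follow.

Finally, the last expression in \eqref{eq:Kplus} gives
$\int_0^\infty g=\int_0^\infty p+qp(0)=\int_0^\infty h+\cO(q^2)$. Since
$\int_0^\infty v_\lambda=\arccos(q/\lambda)$, we have
$\int_0^\infty\dot v=\cO(q)$, and so
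$\int_0^\infty g=\int_0^\infty w_0+\cO(q^2)$.
\end{proof}

\subsection{Asymptotics of the breathing pattern}

To the accuracy that we need, $R$ can be dropped. Put
\[
\chi(\cdot,t)=U(t)h\,,\qquad W=K\chi\,.
\]

\begin{lemma}
\label{l:W}
For $t\ge0$,
\begin{align}
\|w(x,t)-W(x,t)\|_{H^1_x}&\le C|q|^{3/2}\,,\label{eq:W1}\\
\|W(\lambda x,\lambda^2t)-W(x,t)\|_{H^1_x}&\le C(1+t)q^2\,,\label{eq:W2}
\end{align}
and for $t\ge\frac12$,
\begin{equation}
\label{eq:W3}
W(0,t)=-\sqrt{\frac2{\pi t}}\,e^{i(t/2+\pi/4)}\int_0^\infty w_0\,dx
+\cO\big(|q|t^{-3/2}+q^2\big)\,.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma~\ref{l:h}, $(1+|k|)^3|\hat h(k)|\le C|q|$. Hence
\[
\|Rh-h\|_{H^3}^2\le Cq^2\int_\RR\frac{q^2}{k^2+q^2}\,dk=C\pi|q|^3\,,
\]
which proves \eqref{eq:W1}.

The scaling symmetry of the free equation gives
\[
\chi_\lambda(x,t)\defeq\chi(\lambda x,\lambda^2t)
=e^{-i(\lambda^2-1)t/2}\,U(t)[h(\lambda\,\cdot)](x)\,.
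\]
The function $h(\lambda x)-h(x)=\int_1^\lambda xh'(sx)\,ds$ is even and
lies in $H^3(\RR)$. Its norm can therefore be computed on $x>0$, and is
$\cO(q^2)$. Thus $\|\chi_\lambda-\chi\|_{H^3}\le C(1+t)q^2$ and
$\|\chi_\lambda\|_{H^3}\le C|q|$. For $x>0$,
\[
W(\lambda x,\lambda^2t)=\lambda^{-2}\chi_\lambda''
-2\lambda^{-1}T(\lambda x)\chi_\lambda'
+T(\lambda x)^2\chi_\lambda-v(\lambda x)^2\bar\chi_\lambda\,.
\]
These coefficients differ from those of $K$ by $\cO(q)$ in
$W^{1,\infty}((0,\infty))$, and \eqref{eq:W2} follows.

Since $\chi$ is even, \eqref{eq:K} gives
\[
W(0,t)=(U(t)h'')(0)-\overline{(U(t)h)(0)}+2q^2\Re\chi(0,t)\,.
\]
The last term is $\cO(|q|^3)$. We apply \eqref{eq:free} to the other two,
and use $\int_\RR h''=0$ and \eqref{eq:h}. This proves \eqref{eq:W3}.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}}

By Proposition~\ref{p:prop}, $w(t)=S(t)w(0)$. By \eqref{eq:h} and
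\eqref{eq:W1} at $t=0$, $\|g-w(0)\|_{H^1}\le C|q|^{3/2}$.
Lemma~\ref{l:S} then gives $\|S(t)g-w(t)\|_{H^1}\le C|q|^{3/2}$ for all
$t$. We combine this with Theorem~\ref{T:npt} for $\epsilon=C|q|$, and
with \eqref{eq:W1} and \eqref{eq:W2}. For $0\le t\le c/|q|$ the result is
\[
e^{-it\lambda^2/2}u(x,t)=v_\lambda(x)+W(\lambda x,\lambda^2t)
+\cO_{H^1}\big(|q|^{3/2}+tq^2\big)\,.
\]
Using \eqref{eq:W1} at time $\lambda^2t$ we obtain \eqref{eq:H1}. To
obtain \eqref{eq:br}, evaluate at $x=0$ and use \eqref{eq:W3} at time
$\lambda^2t$, together with $\lambda^{-1}=1+\cO(q)$ and
$v_\lambda(0)=\sqrt{\lambda^2-q^2}=\lambda+\cO(q^2)$.
\qed

\appendix

\section{Comparison with the formula of Holmer and Zworski}
\label{app}

The function called $w$ in \cite[Theorem 1]{HZ} is defined in
\cite[Proposition 5.4]{HZ} as
\begin{equation}
\label{eq:wHZ}
\tilde w(x,t)=\frac2\pi\int_0^\infty
\big(a(x,k)e^{-i\omega t}+b(x,k)e^{i\omega t}\big)
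\int_0^\infty\overline{(a-b)(y,k)}\,w_0(y)\,dy\,dk\,.
\end{equation}
Here $(a,b)$ is the even part of a scattering solution. By its
construction \cite[\S\S5.1, 5.4]{HZ}, $a$ and $b$ satisfy \eqref{eq:bc},
and for $x>0$,
\begin{align*}
a&=\gamma_1(T-ik)^2e^{ikx}+\gamma_2(T+ik)^2e^{-ikx}-\gamma_3v^2e^{-\mu x}\,,\\
b&=-v^2(\gamma_1e^{ikx}+\gamma_2e^{-ikx})+\gamma_3(T+\mu)^2e^{-\mu x}\,,
\end{align*}
with $\mu=\sqrt{k^2+2}$ and the normalization
$|\gamma_2|=1/(2(1+k^2))$. We show from this description that
$\tilde w=w$.

\subsection{The coefficients}

We have $ae^{-i\omega t}+\bar be^{i\omega t}=K\phi$ for the free solution
\[
\phi=(\gamma_1e^{ikx}+\gamma_2e^{-ikx})e^{-i\omega t}
+\bar\gamma_3e^{-\mu x}e^{i\omega t}\,.
\]
At $x=0$, \eqref{eq:key} gives $\psi_t=i(1-q^2)\Re\psi$, so that
$\psi_{tt}=0$. But $\psi_{tt}=-\omega^2\psi$, and hence $\psi(0,t)=0$. It
follows that $\gamma_3=0$ and $\phi=\gamma e^{-i\omega t}e_k$, where
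\[
e_k(x)=k\cos kx+q\sin kx\,,\qquad|\gamma|^{-2}=(1+k^2)^2(k^2+q^2)\,.
\]
Thus $ae^{-i\omega t}+be^{i\omega t}=\gamma K(e^{-i\omega t}e_k)$ and
$a-b=\gamma K_-e_k$.

\subsection{The inner integral}

By \eqref{eq:int}, $\cL K_+e_k=\omega K_-e_k$ in $x>0$, and by
\eqref{eq:key}, $K_+e_k$ satisfies \eqref{eq:bc}. So \eqref{eq:ker} and
\eqref{eq:Kplus} give
\[
\omega\int_0^\infty\dot v\,K_-e_k\,dx=-\int_0^\infty v\,K_+e_k\,dx
=(ve_k)'(0)=0\,.
\]
We may therefore replace $w_0$ by $g=(\partial_x-T)^2p$ in
\eqref{eq:wHZ}. By \eqref{eq:first},
$(\partial_x+T)K_-e_k=-(1+k^2)(\partial_x-T)e_k$. This vanishes at $0$,
as does $(\partial_x-T)p$, so two integrations by parts produce no
boundary terms. Since $(\partial_x+T)(\partial_x-T)=P$, we get
\[
\int_0^\infty w_0\,K_-e_k\,dx=(1+k^2)^2\int_0^\infty p\,e_k\,dx
=\tfrac12(1+k^2)^2\,k\,\hat h(k)\,.
\]
Substituting in \eqref{eq:wHZ}, and using that $\hat h$ is real and even,
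\[
\tilde w=K\Big(\frac1\pi\int_0^\infty e^{-i\omega t}e_k\,
\frac{k\,\hat h(k)}{k^2+q^2}\,dk\Big)
=K\Big(\frac1{2\pi}\int_\RR e^{ikx-i\omega t}\,
\frac{k\,\hat h(k)}{k+iq}\,dk\Big)=w\,.
\]
Here $K$ may be taken outside the integral because
$\hat h(k)=\cO(|k|^{-4})$.

\end{document}
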